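# A short proof of the Morozov–Müller inequalities for the two-dimensional Coulomb–Dirac operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morozov and Müller bounded the modulus of the massless Coulomb–Dirac operator in the plane from below by fractional Laplacians, for all couplings up to and including the critical one. From this they deduced Cwikel–Lieb–Rozenblum and Lieb–Thirring inequalities. We give a short proof with explicit constants. Inverting one $2\times2$ matrix shows that the graph norm controls a Sobolev norm. We then rescale this estimate, invert it, integrate over the scale, and invert again.

## 1. The theorem and its history

Let $(r,\theta)$ be polar coordinates in $\mathbb R^2$, let $|p|=\sqrt{-\Delta}$, and let $\|\cdot\|$ be the norm of $L^2(\mathbb R^2;\mathbb C^2)$. For $0\le\nu\le\frac12$ put

$$
d=-i\sigma\cdot\nabla-\frac{\nu}{r},\qquad
\sigma\cdot\nabla=\begin{pmatrix}0&\partial_1-i\partial_2\\ \partial_1+i\partial_2&0\end{pmatrix},\qquad
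\beta=\sqrt{\tfrac14-\nu^2}.
$$

The distinguished self-adjoint realisation $D=D^\nu$ is the closure of $d$ on

$$
\mathfrak C=C_c^\infty(\mathbb R^2\setminus\{0\};\mathbb C^2)+\operatorname{span}\{\Psi_{1/2},\Psi_{-1/2}\},\qquad
\Psi_\kappa=r^{\beta-1/2}e^{-r}\binom{\nu\, e^{i(\kappa-1/2)\theta}}{-i(\beta-\kappa)e^{i(\kappa+1/2)\theta}}.
$$

The appendix recalls why this operator is self-adjoint and is the one studied in [MM18]. Our proof uses only the size of $\Psi_\kappa$ and of its gradient.

For a self-adjoint operator $T\ge0$ write $T[u]=\|T^{1/2}u\|^2$, with value $+\infty$ outside the form domain. The inequality $S\le T$ means that $S[u]\le T[u]$ for all $u$. In particular it includes the inclusion of form domains.

**Theorem A** (Morozov–Müller [MM18, Theorem 1]).

1. For every $\nu\in[0,\frac12)$ there is $C_\nu>0$ such that $|D|\ge C_\nu|p|$.
2. Let $\nu=\frac12$. For every $\lambda\in[0,1)$ there is $K_\lambda>0$ such that $|D|\ge K_\lambda\, l^{\lambda-1}|p|^\lambda-l^{-1}$ for all $l>0$.

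### Previous work

The proof in [MM18] takes about twenty journal pages and has four main steps:

- a Fourier–Mellin analysis of the scalar operators $|p|-\alpha/r$ and of the domains of their Friedrichs extensions;
- a comparison of $D^2$ with the squares of these operators in the two critical angular momentum channels;
- a separate estimate in the other channels;
- for $\nu=\frac12$, a channel-wise refinement of an inequality of Solovej, Sørensen and Spitzer [SSS] and Frank [F09].

The three-dimensional analogue is proved along these lines in [MM17].

Frank, Merz and Siedentop [FMS] combined the comparison of [MM17] with their equivalence of Sobolev norms for Hardy operators, which rests on sharp heat kernel bounds. In three dimensions they obtained $|D|^\lambda\gtrsim|p|^\lambda$ for $0<\lambda\le2$ with $\lambda<1+2\sqrt{1-\nu^2}$. Danesi [Dan] discusses such norm comparisons in dimensions two and three. Dereziński and Ruba [DR] diagonalise the radial operators using Whittaker functions. Xiong, Yao and Zhang [XYZ] treat the three-dimensional scalar operator by a holomorphic Mellin factorisation. I know of no earlier proof of Theorem A that avoids the comparison with $|p|-\alpha/r$.

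### What is new

The contribution of this note is the proof. Both parts of Theorem A follow from one explicit inequality.

**Theorem B.** Let $0\le\nu\le\frac12$ and $0<\lambda<2s<1+2\beta$, and suppose that $\varepsilon:=|s(1-s)-\nu^2|\ne0$. Then

$$
|D|^\lambda\ \ge\ \frac{s(2s-\lambda)\,\varepsilon^2}{25}\,|p|^\lambda .
$$

The condition $\varepsilon\neq0$ excludes only $s=\frac12-\beta$, so every $\lambda\in(0,1+2\beta)$ is covered.

*Theorem B implies Theorem A.* If $\beta>0$, take $\lambda=1$ and $s=(1+\beta)/2$. Then $\varepsilon=3\beta^2/4$, and part 1 holds with $C_\nu=\beta^5/100$.

If $\beta=0$ and $0<\lambda<1$, take $s=(1+\lambda)/4$. Then $\varepsilon=(1-\lambda)^2/16$, so $|D|^\lambda\ge K_\lambda|p|^\lambda$ with $K_\lambda=(1-\lambda)^5/51200$. Part 2 follows because $1+l|D|\ge(l|D|)^\lambda$. For $\lambda=0$, part 2 holds trivially with any $K_0\le1$. ∎

The proof of Theorem B treats all couplings and all angular momenta at once. It does not use the operator $|p|-\alpha/r$, analytic continuation, heat kernels or eigenfunctions. Besides Plancherel's theorem and the spectral theorem, its only input is the classical Hardy inequality for the free Laplacian [H, Theorem 2.5]: for $0<s<1$ and Schwartz functions $\varphi$ on $\mathbb R^2$,

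$$
\|r^{s-1}\varphi\|\le\frac2s\,\big\||p|^{1-s}\varphi\big\|. \tag{1}
$$

(The sharp constant is $2^{s-1}\Gamma(s/2)/\Gamma(1-s/2)\le 2/s$. Any finite constant would suffice for Theorem A.)

The range of exponents in Theorem B is the planar counterpart of the range in [FMS], and I do not claim it as new. Nor do I claim that the constants improve on those that can be extracted from [MM18].

The individual tools are classical. Fourier analysis in $\log r$ with a shifted weight is Kondrat'ev's method for conical singularities [K]. The case $s=1$ of that computation appears in [MM18, Section 5] for the non-critical channels. Step 3 below adapts the usual proof of the Löwner–Heinz inequality.

## 2. Proof of Theorem B

Fix $\nu,\lambda,s$ as in Theorem B. Then $0<s<1$ and $0<\varepsilon\le\frac14$.

Let $\mathcal C_s$ be the space of $u\in C^\infty(\mathbb R^2\setminus\{0\};\mathbb C^2)$ such that $du\in L^2$ and

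$$
|u|+r|\nabla u|\le C\,r^{s-1+c}e^{-cr}\quad\text{for some } C,c>0. \tag{2}
$$

This space is invariant under dilations and under multiplication by $e^{-r}$. It contains the core $\mathfrak C$, because $s-1<\beta-\frac12$.

### Step 1. A Hardy inequality for $d$

**Lemma 1.** For $u\in\mathcal C_s$,
$$\|r^{-s}u\|\le\frac2\varepsilon\,\|r^{1-s}du\|.$$

*Proof.* Put $r=e^y$ and write

$$
u=r^{s-1}\binom{w_1}{e^{i\theta}w_2},\qquad du=r^{s-2}\binom{g_1}{e^{i\theta}g_2}.
$$

The two norms in the lemma are the norms of $w$ and $g$ in $L^2(\mathbb R\times S^1,\mathrm dy\,\mathrm d\theta)$. By (2), $w\in H^1(\mathbb R\times S^1)$.

Take the Fourier transform in $(y,\theta)$, with dual variables $(\tau,m)\in\mathbb R\times\mathbb Z$. Since $r(\partial_1\pm i\partial_2)=e^{\pm i\theta}(\partial_y\pm i\partial_\theta)$, we get

$$
\hat g=-M\hat w,\qquad
M=\begin{pmatrix}\nu&i(z+\kappa)\\ i(z-\kappa)&\nu\end{pmatrix},
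$$

where $\kappa=m+\frac12$, $z=\delta+i\tau$ and $\delta=s-\frac12$. It remains to show that $\|M^{-1}\|\le2/\varepsilon$.

Put

$$
n=m(m+1),\qquad q=\tau^2+\frac n2,\qquad a=\kappa^2-\nu^2-\delta^2=n+s(1-s)-\nu^2 .
$$

Either $n=0$ or $n\ge2$, so $|a|\ge\varepsilon+n/2$. Since $\kappa^2\ge\nu^2$, we also have $a+2\delta^2\ge|a|$. Now $\det M=-(a+\tau^2)+2i\delta\tau$, and therefore

$$
|\det M|^2=a^2+2(a+2\delta^2)\tau^2+\tau^4\ge(|a|+\tau^2)^2\ge(\varepsilon+q)^2 .
$$

The Hilbert–Schmidt norm satisfies

$$
\|M\|_{\rm HS}^2=2(\nu^2+\delta^2+\tau^2+\kappa^2)\le\tfrac32+4q\le4(1+q)^2.
$$

As $M$ is a $2\times2$ matrix,

$$
\|M^{-1}\|\le\frac{\|M\|_{\rm HS}}{|\det M|}\le\frac{2(1+q)}{\varepsilon+q}\le\frac2\varepsilon. \qquad ∎
$$

### Step 2. The graph norm controls the $H^s$ norm

We use the norm $\|u\|_{H^s}=\|(1+|p|^2)^{s/2}u\|$.

**Lemma 2.** For $u\in\mathcal C_s$,
$$\|u\|_{H^s}^2\le L\big(\|u\|^2+\|du\|^2\big),\qquad L=\frac{25}{2s^2\varepsilon^2}.$$

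*Proof.* Let $X=\|u\|+\|du\|$. We have the pointwise bounds

$$
r^{-s}(1-e^{-r})\le1,\qquad r^{1-s}e^{-r}\le1,\qquad |d(e^{-r}u)|\le e^{-r}(|du|+|u|).
$$

So Lemma 1, applied to $e^{-r}u$, gives

$$
\|r^{-s}u\|\le\|u\|+\|r^{-s}e^{-r}u\|\le\Big(1+\frac2\varepsilon\Big)X .
$$

For Schwartz $\varphi$ we have $|\langle\varphi,u/r\rangle|\le\|r^{s-1}\varphi\|\,\|r^{-s}u\|$. By (1) and duality,

$$
\|u/r\|_{H^{s-1}}\le\frac2s\,\|r^{-s}u\|.
$$

By (2), both $\nabla u$ and $u/r$ are integrable. Hence the identity

$$
(-i\sigma\cdot\nabla+i)u=du+iu+\nu u/r
$$

holds in the sense of distributions on all of $\mathbb R^2$. The symbol $\sigma\cdot\xi+i$ is $(1+|\xi|^2)^{1/2}$ times a unitary matrix. Using $\nu\le\frac12$ and $\varepsilon\le\frac14$, we obtain

$$
\|u\|_{H^s}=\|du+iu+\nu u/r\|_{H^{s-1}}\le X+\frac1s\Big(1+\frac2\varepsilon\Big)X\le\frac{5}{2s\varepsilon}X .
$$

Finally, $X^2\le2(\|u\|^2+\|du\|^2)$. ∎

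### Step 3. Scale, invert, integrate, invert

Recall that inversion reverses inequalities between injective non-negative self-adjoint operators. This is immediate from the formula

$$
T^{-1}[f]=\sup_u\big(2\operatorname{Re}\langle f,u\rangle-T[u]\big),
$$

which follows from the spectral theorem.

*Scale.* Apply Lemma 2 to $x\mapsto t\,u(tx)$, where $u\in\mathfrak C$ and $t>0$. This gives

$$
\|(1+t^2|p|^2)^{s/2}u\|^2\le L\big(\|u\|^2+t^2\|Du\|^2\big).
$$

Since $\mathfrak C$ is a core, the inequality extends to the domain of $D$. In other words, $(1+t^2|p|^2)^s\le L(1+t^2D^2)$.

*Invert.* For all $t>0$,

$$
(1+t^2D^2)^{-1}\le L\,(1+t^2|p|^2)^{-s}. \tag{3}
$$

*Integrate.* For $x\ge0$ and $b>\lambda/2$, with the convention $0^{-\lambda}=\infty$,

$$
\int_0^\infty\frac{t^{\lambda-1}\,\mathrm dt}{(1+t^2x^2)^{b}}=I_b\,x^{-\lambda},\qquad
I_b:=\int_0^\infty\frac{t^{\lambda-1}\,\mathrm dt}{(1+t^2)^b}<\infty .
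$$

Take the expectation of (3) in $f\in L^2$ and integrate against $t^{\lambda-1}\mathrm dt$. Let $\mu_f$ be the spectral measure of $|D|$ for $f$. Tonelli's theorem gives

$$
I_1\int_{[0,\infty)}x^{-\lambda}\,\mathrm d\mu_f(x)\le L\,I_s\int_{\mathbb R^2}|\xi|^{-\lambda}|\hat f(\xi)|^2\,\mathrm d\xi .
$$

As $\lambda<2$, the right side is finite for every Schwartz function $f$. All such $f$ are therefore orthogonal to $\ker D$, so $D$ is injective. The last inequality now reads $I_1|D|^{-\lambda}\le LI_s|p|^{-\lambda}$.

*Invert.* We conclude that

$$
|D|^\lambda\ge\frac{I_1}{L\,I_s}\,|p|^\lambda .
$$

The stated constant follows from

$$
I_1=\frac{\pi}{2\sin(\pi\lambda/2)}\ge\frac1\lambda,\qquad
I_s\le\int_0^1t^{\lambda-1}\mathrm dt+\int_1^\infty t^{\lambda-1-2s}\mathrm dt=\frac{2s}{\lambda(2s-\lambda)}.
$$

This proves Theorem B, and with it Theorem A. ∎

## 3. The eigenvalue bounds

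For completeness we derive the remaining main results of [MM18], namely Corollary 2 and Theorems 3 and 4 there. The deduction is the standard one from [F09] and [MM18].

Let $N(T)$ be the dimension of the negative spectral subspace of $T$. We use the Cwikel–Lieb–Rozenblum inequality for the free fractional Laplacian ([C]; see [F14, Example 3.3]): for $0<\lambda<2$ and $W\ge0$,

$$
N(|p|^\lambda-W)\le c_\lambda\int_{\mathbb R^2}\operatorname{tr}W(x)^{2/\lambda}\,\mathrm dx. \tag{4}
$$

The case of $2\times2$ matrices $W$ follows from the scalar case, since $W(x)\le\|W(x)\|$.

**Corollary C** (Morozov–Müller). Let $0\le\nu\le\frac12$ and $\gamma\ge0$, with $(\nu,\gamma)\ne(\frac12,0)$. Let $P_+=\mathbf 1_{[0,\infty)}(D)$ and $Q=P_+\operatorname{Dom}|D|^{1/2}$. Let $V\ge0$ be a measurable $2\times2$ matrix function with $\operatorname{tr}V^{2+\gamma}\in L^1(\mathbb R^2)$. Let $\mathfrak w$ be a quadratic form satisfying $0\le\mathfrak w[u]\le C(|D|[u]+\|u\|^2)$ on $Q$.

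Then the form $|D|[u]+\mathfrak w[u]-V[u]$ on $Q$ is closed and bounded below in $P_+L^2$. The associated operator $H$ satisfies

$$
\operatorname{tr}H_-^\gamma\le C_{\nu,\gamma}\int_{\mathbb R^2}\operatorname{tr}V(x)^{2+\gamma}\,\mathrm dx ,
$$

where for $\gamma=0$ the left side means $N(H)$.

*Proof.* Put $\mu=2/(2+\gamma)$. Then $\mu\le1$ and $\mu<1+2\beta$. Split $V=V_1+V_2$, with $V_2$ bounded and $V_1\ge0$ arbitrarily small in $L^{2+\gamma}$. Hölder's inequality, Sobolev's inequality and Theorem B give

$$
V_1[u]\le C\|V_1\|_{2+\gamma}\,|p|^\mu[u]\le C'\|V_1\|_{2+\gamma}\big(|D|[u]+\|u\|^2\big).
$$

So $V$ is infinitesimally form bounded with respect to the closed form $|D|+\mathfrak w$ on $Q$. This proves the first claim.

If $\gamma=0$, then Theorem A and the variational principle give $N(H)\le N(|p|-V/C_\nu)$. Now apply (4).

If $\gamma>0$, fix $\lambda\in(\mu,1)$. By Theorem B there is $K>0$ such that

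$$
|D|+E\ge E^{1-\lambda}|D|^\lambda\ge KE^{1-\lambda}|p|^\lambda\qquad\text{for all }E>0.
$$

By the variational principle and (4),

$$
N(H+2E)\le N\big(KE^{1-\lambda}|p|^\lambda-(V-E)_+\big)\le C E^{2-2/\lambda}\int\operatorname{tr}(V-E)_+^{2/\lambda}\,\mathrm dx .
$$

Insert this into $\operatorname{tr}H_-^\gamma=\gamma2^\gamma\int_0^\infty E^{\gamma-1}N(H+2E)\,\mathrm dE$. Each eigenvalue $v$ of $V(x)$ contributes a constant times

$$
\int_0^vE^{\gamma+1-2/\lambda}(v-E)^{2/\lambda}\,\mathrm dE=C_{\gamma,\lambda}\,v^{2+\gamma}.
$$

The integral converges because $2/\lambda<2+\gamma$. ∎

**Remark.** For $0<\nu\le\frac12$, no bound $|D|^\lambda\ge c|p|^\lambda$ with $c>0$ holds at the endpoint $\lambda=1+2\beta$. Such a bound would give $\Psi_{1/2}\in H^{1/2+\beta}$, and then $r^{-1/2-\beta}\Psi_{1/2}\in L^2$ by (1). But this function has size $1/r$ at the origin.

## Appendix. The definition of $D$

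This standard verification is included so that nothing above depends on a lemma of [MM18].

For $\kappa\in\mathbb Z+\frac12$, consider the spinors $r^{-1/2}\big(f_1(r)e^{i(\kappa-1/2)\theta},\,-if_2(r)e^{i(\kappa+1/2)\theta}\big)$. On these, $d$ acts as

$$
d_\kappa=\begin{pmatrix}-\nu/r&-\partial_r-\kappa/r\\ \partial_r-\kappa/r&-\nu/r\end{pmatrix}\quad\text{in }L^2(\mathbb R_+;\mathbb C^2).
$$

The equation $d_\kappa f=0$ has a basis of solutions of size $r^{\pm\sqrt{\kappa^2-\nu^2}}$, with a logarithm in one of them when $\kappa^2=\nu^2$. By Weyl's alternative [W], the minimal operator is self-adjoint unless $|\kappa|=\frac12$ and $\nu>0$. In that case it is limit circle at $0$ and limit point at $\infty$, so its deficiency indices are $(1,1)$.

In these two channels $\Psi_\kappa$ corresponds to $e^{-r}\phi$, where $\phi=(\nu,\beta-\kappa)r^\beta$ solves $d_\kappa\phi=0$. The function $e^{-r}\phi$ is real and lies in the maximal domain, so adjoining it to the minimal domain gives a symmetric operator. If $\tilde\phi$ is an independent solution, the Wronskian of $e^{-r}\phi$ and $e^{-r}\tilde\phi$ has a non-zero limit at $0$. Hence $e^{-r}\phi$ is not in the minimal domain, and the extension is self-adjoint.

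The operator of [MM18] is by definition the orthogonal sum of these self-adjoint operators. Its domain contains $\mathfrak C$, and $\mathfrak C$ contains the algebraic sum of the cores of the channels. So $\mathfrak C$ is a core. For $\nu=0$ one obtains the free Dirac operator on $H^1$.

## References

[C] M. Cwikel, Weak type estimates for singular values and the number of bound states of Schrödinger operators, *Ann. of Math.* 106 (1977), 93–100.

[Dan] E. Danesi, Strichartz estimates for the 2D and 3D massless Dirac–Coulomb equations and applications, *J. Funct. Anal.* 286 (2024), 110251.

[DR] J. Dereziński and B. Ruba, Holomorphic family of Dirac–Coulomb Hamiltonians in arbitrary dimension, arXiv:2107.03785.

[F09] R. L. Frank, A simple proof of Hardy–Lieb–Thirring inequalities, *Comm. Math. Phys.* 290 (2009), 789–800.

[F14] R. L. Frank, Cwikel's theorem and the CLR inequality, *J. Spectr. Theory* 4 (2014), 1–21.

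[FMS] R. L. Frank, K. Merz and H. Siedentop, Equivalence of Sobolev norms involving generalized Hardy operators, *Int. Math. Res. Not.* (2021); arXiv:1807.09027.

[H] I. W. Herbst, Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$, *Comm. Math. Phys.* 53 (1977), 285–294.

[K] V. A. Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, *Trudy Moskov. Mat. Obšč.* 16 (1967), 209–292.

[MM17] S. Morozov and D. Müller, Lower bounds on the moduli of three-dimensional Coulomb–Dirac operators via fractional Laplacians with applications, *J. Math. Phys.* 58 (2017); arXiv:1612.06591.

[MM18] S. Morozov and D. Müller, Lieb–Thirring and Cwickel–Lieb–Rozenblum inequalities for perturbed graphene with a Coulomb impurity, *J. Spectr. Theory* 8 (2018), 987–1017. Statement numbers refer to the arXiv version.

[SSS] J. P. Solovej, T. Ø. Sørensen and W. L. Spitzer, Relativistic Scott correction for atoms and molecules, *Comm. Pure Appl. Math.* 63 (2010), 39–118.

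[W] J. Weidmann, Oszillationsmethoden für Systeme gewöhnlicher Differentialgleichungen, *Math. Z.* 119 (1971), 349–373.

[XYZ] Y. Xiong, X. Yao and J. Zhang, Intertwining operators for relativistic Hardy operators and applications, arXiv:2611.37070.
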